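\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Perturbation-Resilient Clustering by Cutting a List}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Awasthi, Blum and Sheffet proved that every separable center-based clustering objective can be optimized in polynomial time on instances resilient to factor-$3$ perturbations, or to factor-$(2+\sqrt3)$ perturbations if Steiner points are allowed. We give a short, self-contained proof that uses no hierarchy of clusters and no tree. List the points by repeatedly appending the one closest to those already listed. A single estimate, which yields both constants, shows that every optimal cluster is an interval of this list. What remains is the one-line dynamic program for clustering on a line. In a separate argument we lower $2+\sqrt3$ to $3$, which matches the known hardness bound under center proximity.
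\end{abstract}

\section{Introduction}

Objectives such as $k$-median, $k$-means and $k$-center ask for a partition of $n$ points into $k$ clusters, each served by a center. They are NP-hard to optimize when $k$ is part of the input. Distances in applications are seldom exact, however, and this led Bilu and Linial~\cite{BL12} to study instances whose optimum survives every bounded distortion of the distances. Awasthi, Blum and Sheffet~\cite{ABS} showed that for center-based clustering, resilience to a constant factor already makes the problem tractable.

Their proof, and the later proofs of~\cite{BalcanLiang,MM}, build a tree and optimize over ways of cutting it. We show that a list is enough. The reason is that every optimal cluster contains a point whose distances to the other members are all smaller than the gap separating the cluster from the remaining data. A greedy listing that enters such a cluster must finish it before leaving.

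\subsection{Main Result}

An instance consists of a metric space $(X,d)$, a set $S\subseteq X$ of $n$ data points, and an integer $k$ with $2\le k\le n$. A \emph{clustering} is a partition of $S$ into $k$ nonempty sets. Points of $X\setminus S$ are called \emph{Steiner points}.

\begin{definition}
For $\alpha>1$, an \emph{$\alpha$-perturbation} of $d$ is a function $d'$ on $X\times X$, not necessarily a metric, with $d\le d'\le\alpha d$. An instance is \emph{$\alpha$-perturbation resilient} if one and the same clustering is the unique optimum under every $\alpha$-perturbation.
\end{definition}

\begin{definition}
An objective is \emph{center-based} if the clusters of an optimal clustering have centers in $X$, and each data point belongs to the cluster of its nearest center. It is \emph{separable} if the value of a clustering is the sum, or the maximum, of scores $f(C)$ of its clusters, and $f$ is computable in polynomial time. (Weights in the sum are absorbed into $f$.)
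\end{definition}

To relate the two definitions one must say what a center is and how ties are treated. This is left implicit in~\cite[Fact~2.2]{ABS} and is spelled out for $X=S$ in~\cite[Definition~2.2]{MM}. We use the same conventions, worded to allow Steiner points, for $d$ and for its perturbations.
\begin{itemize}
\item \emph{Centers are local.} The centers of a cluster $C$ are the points $c\in X$ minimizing some cost $\varphi(C,c)\in\mathbb R\cup\{\infty\}$ that involves no distances other than those within $C\cup\{c\}$. For $k$-median, $\varphi(C,c)=\sum_{p\in C}d(p,c)$.
\item \emph{A unique optimum has no ties.} If the optimal clustering is unique, then for any choice of its centers, each data point is strictly closer to its own center than to the others. (A tied point could be assigned either way.)
\end{itemize}
The algorithm never uses $\varphi$. It sees only the scores $f$ and the distances within $S$.

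\begin{theorem}[Awasthi, Blum and Sheffet~\cite{ABS}]\label{thm:main}
Suppose that $X=S$ and $\alpha\ge3$, or that $X$ is arbitrary and $\alpha\ge2+\sqrt3$. For every separable center-based objective, the optimal clustering of an $\alpha$-perturbation resilient instance can be found in polynomial time.
\end{theorem}

The whole proof is in Sections~\ref{sec:properties} and~\ref{sec:algorithm}, and it relies on no outside result. Section~\ref{sec:barriers} is a supplement. It shows why lists stop at $2+\sqrt3$, and reaches $\alpha=3$ in all metrics by another method.

\subsection{Related work}

The proof in~\cite{ABS} first derives a property called center proximity. It then establishes min-stability, a condition on all subsets of all optimal clusters, by a case analysis for $X=S$ and by a different computation for general metrics. A theorem of Balcan, Blum and Vempala~\cite{BBV} places the optimum in the single-linkage hierarchy, and a dynamic program prunes that hierarchy. We keep center proximity and its first consequence, inequalities~\eqref{eq:prox} and~\eqref{eq:pair} below, and reprove them. One estimate then replaces both min-stability lemmas, and neither the hierarchy nor the theorem of~\cite{BBV} is needed. The price is $O(n^2)$ evaluations of $f$ in place of $O(n)$.

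For $X=S$, smaller constants are known. Balcan and Liang~\cite{BalcanLiang} reach $1+\sqrt2$ with a more elaborate linkage rule. Angelidakis, Makarychev and Makarychev~\cite{AMM,MM} reach $2$, which is optimal for $k$-center unless $\mathrm{NP}=\mathrm{RP}$~\cite{BHW}. Theirs is the simplest earlier argument we know. It shows that optimal clusters are connected in a minimum spanning tree, makes that tree binary, and runs a dynamic program that tracks a vertex, a cluster count and a center. As given in~\cite{MM}, it requires centers to be data points and scores to decompose over individual points, so it does not yield all of Theorem~\ref{thm:main}.

Our ingredients have precedents. The list is the order in which Prim's algorithm~\cite{Prim} visits the points. Single-linkage clusters are known to be contiguous in this order~\cite{Havens,ZS}, and Lemma~\ref{lem:interval} is a direct proof of the special case we need. Optimal cutting of a list is classical~\cite{Fisher,Bellman}, and ordering followed by cutting has been used as a partitioning heuristic~\cite{AK}. Estimates close to those in Lemma~\ref{lem:hub} appear in~\cite{BalcanLiang} and in the strict separation theorem of Ben-David and Reyzin~\cite{BR}, which contains the ratio $2\alpha/(\alpha-1)^2$. Our contribution is to reduce both cases of Theorem~\ref{thm:main} to the one-dimensional problem.

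\section{Proof of Main Theorem}

\subsection{Properties of Perturbation Resilient Instances}\label{sec:properties}

Fix an $\alpha$-perturbation resilient instance with optimal clusters $C_1,\dots,C_k$.

\begin{fact}[$\alpha$-center proximity]\label{fact:prox}
There are $c_1,\dots,c_k\in X$ such that
\begin{equation}\label{eq:prox}
\alpha\, d(p,c_i)<d(p,c_j)\qquad\text{for all $p\in C_i$ and $j\ne i$.}
\end{equation}
\end{fact}

\begin{proof}
No perturbation produces ties, so a center of one optimal cluster is never a member or a center of another. Let $c_1,\dots,c_k$ be centers under the perturbation $\alpha d$. Given $p\in C_i$ and $j\ne i$, form $d'$ from $\alpha d$ by resetting the distance between $p$ and $c_j$ to $d(p,c_j)$.

Among the costs $\varphi(C_j,\cdot)$, only $\varphi(C_j,p)$ can change. Since $p$ cannot be a center of $C_j$, the point $c_j$ remains one. Among the costs $\varphi(C_i,\cdot)$, only $\varphi(C_i,c_j)$ can change. Since $c_j$ cannot also be a center of $C_i$, the point $c_i$ remains one. Hence $d'(p,c_i)<d'(p,c_j)$, which is~\eqref{eq:prox}.
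\end{proof}

For $p\in C_i$ write $r(p)=d(p,c_i)$. If $p\in C_i$ and $x\in C_j$ with $j\ne i$, then
\begin{equation}\label{eq:pair}
(\alpha-1)\max\{r(p),r(x)\}<d(p,x).
\end{equation}
Indeed, by symmetry we may assume $r(x)\le r(p)$, and then $\alpha r(p)<d(p,c_j)\le d(p,x)+r(p)$.

Define the \emph{gap} of a nonempty set $C\subsetneq S$ to be the least distance between a point of $C$ and a point of $S\setminus C$. Call $h\in C$ a \emph{hub} of $C$ if $d(h,q)$ is less than the gap for every $q\in C$.

\begin{lemma}\label{lem:hub}
Under either hypothesis of Theorem~\ref{thm:main}, every optimal cluster has a hub.
\end{lemma}

\begin{proof}
Let $p\in C_i$ and $x\in C_j$ attain the gap of $C_i$. Inequalities~\eqref{eq:prox} and~\eqref{eq:pair} are scale invariant, so choose the unit of length to make $d(p,x)=(\alpha-1)^2$. By~\eqref{eq:pair}, both $r(p)$ and $r(x)$ are less than $\alpha-1$. For any $q\in C_i$, the route $q,c_i,p,x,c_j$ gives
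\[
\alpha r(q)<d(q,c_j)<r(q)+(\alpha-1)+(\alpha-1)^2+(\alpha-1),
\]
that is, $r(q)<\alpha+1$.

If $X=S$ and $\alpha\ge3$, then $c_i$ is a hub: it lies in $C_i$ by~\eqref{eq:prox}, and $d(c_i,q)<\alpha+1\le(\alpha-1)^2$.

If $\alpha\ge2+\sqrt3$, then $p$ is a hub: $d(p,q)\le r(p)+r(q)<2\alpha\le(\alpha-1)^2$.
\end{proof}

\subsection{The Algorithm}\label{sec:algorithm}

Write $\oplus$ for $+$ or $\max$, according to the objective.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\begin{enumerate}
\item List $S$ as $v_1,\dots,v_n$. Start anywhere, and repeatedly append an unlisted point closest to the set of listed points, breaking ties arbitrarily.
\item Output the best partition of the list into $k$ intervals. It is found by backtracking from $F(n,k)$, where $F(t,1)=f(\{v_1,\dots,v_t\})$ and, for $2\le j\le\min\{t,k\}$,
\[
F(t,j)=\min_{j-1\le s<t}\ F(s,j-1)\oplus f(\{v_{s+1},\dots,v_t\}).
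\]
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:interval}
A set with a hub is an interval of the list.
\end{lemma}

\begin{proof}
Let $C$ have gap $\delta$ and hub $h$, and let $L$ be the (possibly empty) set of points listed before the first point of $C$. That point is at distance at least $\delta$ from $L$. It was a closest one, so all of $S\setminus L$ is at distance at least $\delta$ from $L$.

Suppose the listed set is now $L\cup A$, where $\emptyset\ne A\subsetneq C$. Every unlisted point outside $C$ is at distance at least $\delta$ from both $L$ and $A$. But some point of $C\setminus A$ is at distance less than $\delta$ from $A$: take $h$ if $h\notin A$, and any point of $C\setminus A$ otherwise. So the next point comes from $C$, and this continues until $C$ is exhausted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The recurrence tries every choice of the last interval, and $\oplus$ is monotone. By induction, $F(t,j)$ is therefore the least value of a partition of $v_1,\dots,v_t$ into $j$ intervals. By Lemmas~\ref{lem:hub} and~\ref{lem:interval}, the unique optimal clustering is a partition of the list into $k$ intervals, so it is the output. The running time is $O(n^2(k+\tau))$, where $\tau$ bounds the time to evaluate $f$.
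\end{proof}

\subsection{Some Natural Barriers}\label{sec:barriers}

With Steiner points and $3\le\alpha<2+\sqrt3$, center proximity does not force the clusters to be intervals of any list computed from the distances within $S$. In this range we can choose $t$ with
\[
\frac{\alpha-2}{\alpha+1}<t<\frac1{\alpha-1}.
\]
Let $X$ consist of three rays glued at a point $o$, with the path metric. Let $S=\{o,q_1,q_2,q_3\}$, where $q_i$ lies on the $i$th ray at distance $1$ from $o$. Give the clusters $\{o,q_1\},\{q_2\},\{q_3\}$ centers on the respective rays, at distances $t$, $1+t$, $1+t$ from $o$. Then~\eqref{eq:prox} reduces to $\alpha t<1+t$ and $\alpha(1-t)<2+t$, both of which hold. By symmetry, $o$ could equally be paired with $q_2$ or with $q_3$, and no list places $o$ next to all three.

This range can still be handled with the spanning-tree method of~\cite{AMM,MM}. The additional observation is that the innermost point of a cluster can stand in for its Steiner center, while the outermost point exhibits the cluster as a ball. We have not seen the resulting bound stated before.

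\begin{theorem}\label{thm:three}
The conclusion of Theorem~\ref{thm:main} holds for $\alpha\ge3$ in every metric space.
\end{theorem}

\begin{proof}
Let $C$ be an optimal cluster and let $p,q\in C$ satisfy $r(q)\le r(p)$. By~\eqref{eq:pair},
\begin{equation}\label{eq:inner}
d(p,q)\le2r(p)<d(p,x)\qquad\text{for all }x\in S\setminus C.
\end{equation}
Taking $p$ to maximize $r$ on $C$ shows that $C$ is one of the at most $n^2$ balls $\{x\in S:d(a,x)\le d(a,b)\}$ with $a,b\in S$.

Next take $q$ to minimize $r$ on $C$, and let $T$ be a minimum spanning tree of $S$. For $p\in C\setminus\{q\}$, let $p'$ follow $p$ on the path in $T$ from $p$ to $q$. Then $d(p,p')\le d(p,q)$, or else replacing the edge $pp'$ by $pq$ would shorten $T$. So $p'\in C$ by~\eqref{eq:inner}, and hence $C$ is connected in $T$.

It now suffices to find the best partition of $S$ into $k$ balls that are connected in $T$. Root $T$, let $T_v$ be the subtree rooted at $v$, and let $G(v,j)$ be the least value of a partition of $T_v$ into $j$ such balls ($\infty$ if there is none). Removing the part $B$ that contains $v$ leaves whole subtrees $T_{u_1},\dots,T_{u_m}$, and every other part lies inside one of them. Thus
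\[
G(v,j)=\min_{B}\ \min_{j_1+\dots+j_m=j-1}\ f(B)\oplus G(u_1,j_1)\oplus\dots\oplus G(u_m,j_m),
\]
where $B$ ranges over the connected balls with $v\in B\subseteq T_v$. The inner minimum takes $O(nk^2)$ steps: add the subtrees one at a time, keeping the best value for each total number of parts. Working upward from the leaves and backtracking from $G(\mathrm{root},k)$ gives the optimum in polynomial time.
\end{proof}

This proof needs only center proximity. Under that assumption the constant $3$ cannot be lowered unless $\mathrm P=\mathrm{NP}$: for every $\alpha<3$, $k$-median with Steiner points is NP-hard on instances satisfying $\alpha$-center proximity~\cite[Theorem~2.7]{ABS}.

\section{Open Problems}

The hardness result just quoted concerns center proximity, which is weaker than resilience. Can resilient instances with Steiner points be solved for some $\alpha<3$, for every separable center-based objective? Unless $\mathrm P=\mathrm{NP}$, a positive answer would have to draw more from the perturbations than Fact~\ref{fact:prox}. A second question concerns objectives whose scores are expensive to compute. Theorem~\ref{thm:three} evaluates $f$ on up to $n^2$ sets, and we do not know whether a nearly linear number would suffice.

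\begin{thebibliography}{99}
\small

\bibitem{AK} C.~J. Alpert and A.~B. Kahng. Multiway partitioning via geometric embeddings, orderings, and dynamic programming. \emph{IEEE Trans. Computer-Aided Design} 14(11), 1995.

\bibitem{AMM} H.~Angelidakis, K.~Makarychev and Y.~Makarychev. Algorithms for stable and perturbation-resilient problems. In \emph{STOC}, 438--451, 2017.

\bibitem{ABS} P.~Awasthi, A.~Blum and O.~Sheffet. Center-based clustering under perturbation stability. \emph{Inform. Process. Lett.} 112, 2012. Statement numbers refer to arXiv:1009.3594.

\bibitem{BBV} M.-F. Balcan, A.~Blum and S.~Vempala. A discriminative framework for clustering via similarity functions. In \emph{STOC}, 2008.

\bibitem{BHW} M.-F. Balcan, N.~Haghtalab and C.~White. $k$-center clustering under perturbation resilience. In \emph{ICALP}, 2016. arXiv:1505.03924.

\bibitem{BalcanLiang} M.-F. Balcan and Y.~Liang. Clustering under perturbation resilience. \emph{SIAM J. Comput.} 45(1), 2016. arXiv:1112.0826.

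\bibitem{Bellman} R.~Bellman. A note on cluster analysis and dynamic programming. \emph{Math. Biosci.} 18, 1973.

\bibitem{BR} S.~Ben-David and L.~Reyzin. Data stability in clustering: a closer look. \emph{Theoret. Comput. Sci.} 558, 2014. arXiv:1107.2379.

\bibitem{BL12} Y.~Bilu and N.~Linial. Are stable instances easy? \emph{Combin. Probab. Comput.} 21(5), 2012.

\bibitem{Fisher} W.~D. Fisher. On grouping for maximum homogeneity. \emph{J. Amer. Statist. Assoc.} 53, 1958.

\bibitem{Havens} T.~C. Havens, J.~C. Bezdek, J.~M. Keller, M.~Popescu and J.~M. Huband. Is VAT really single linkage in disguise? \emph{Ann. Math. Artif. Intell.} 55, 2009.

\bibitem{MM} K.~Makarychev and Y.~Makarychev. Metric perturbation resilience. arXiv:1607.06442, 2016.

\bibitem{Prim} R.~C. Prim. Shortest connection networks and some generalizations. \emph{Bell System Tech. J.} 36, 1957.

\bibitem{ZS} H.~Zhu and W.~Stuetzle. A simple and efficient method to compute a single linkage dendrogram. arXiv:1911.00223, 2019.

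\end{thebibliography}

\end{document}
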